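\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\odiam}{\overrightarrow{\mathrm{diam}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{len}

\title{Distance domination and connectivity theorems\\ for oriented diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gamma_d$ be the least number of balls of radius $d$ that cover a graph. Dankelmann, Morgan and Rivett-Carnac bounded the oriented diameter of a bridgeless graph in terms of $\gamma_d$, and determined the coefficient of $\gamma_d$ up to a factor of about two. We close this gap: every bridgeless graph has a strong orientation of diameter at most $(d^2+2d+\frac12)\gamma_d+C_d$, and for every $d$ this is sharp up to the additive constant. The proof uses a decomposition that bounds the oriented diameter by the lengths of pairs of edge-disjoint paths. The same decomposition shows that the largest oriented diameter of a $\kappa$-connected graph of order $n$ is $n/(\kappa-1)+o(n)$, and that for triangle-free graphs of minimum degree $\delta$ it is $2n/\delta+o(n)$.
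\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Parallel edges appear only in auxiliary multigraphs, from which loops are always removed. We call a graph \emph{bridgeless} if it is connected and stays connected when any one edge is deleted; this includes the graph with one vertex. By Robbins' theorem~\cite{Rob39}, these are exactly the graphs with a strong orientation. The least diameter of such an orientation is the \emph{oriented diameter} $\odiam(G)$. For an integer $d\ge1$, a vertex set is \emph{$d$-dominating} if every vertex lies within distance $d$ of it. The least size of such a set is the \emph{$d$-distance domination number} $\gamma_d(G)$.

Chv\'atal and Thomassen~\cite{CT78} showed that a bridgeless graph with $\gamma_d(G)=1$ has oriented diameter at most $2d^2+2d$. For $d=1$, Fomin, Matamala, Prisner and Rapaport~\cite{FMPR04} proved a bound linear in $\gamma_1$. Kurz and L\"atsch~\cite{KL12} obtained $4\gamma_1$ and conjectured the sharp bound $\lceil(7\gamma_1+1)/2\rceil$, which was proved by Wang and Chen~\cite{WC25}. For general $d$, Dankelmann, Morgan and Rivett-Carnac~\cite{DMR24} proved an upper bound with leading term
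\[
(2d+1)(d+1)\,\gamma_d(G),
\]
and gave examples in which the coefficient is roughly $(d+1)^2$. Their work leaves the following problem, which to our knowledge is open for every $d\ge2$.

\begin{problem}\label{prob}
Given $d$, find the least $c$ such that $\odiam(G)\le c\,\gamma_d(G)+O_d(1)$ for all bridgeless graphs $G$.
\end{problem}

We first give a lower bound. Take a path of length $(2d+1)(\gamma-1)$ and divide it into stretches $x_0x_1\dots x_{2d+1}$. In each stretch put $r_i=d-\min\{i,2d+1-i\}$ and mark every vertex except $x_{d+1}$. Join any two consecutive marked vertices $x_i,x_j$ by a new path of length $r_i+r_j+1$. The $\gamma$ ends of the stretches form a $d$-dominating set and are pairwise at distance at least $2d+1$, so $\gamma_d=\gamma$. The graph is a chain of cycles with $2d^2+4d+1$ edges per stretch. In every strong orientation, a round trip between the two ends of the path uses all edges. Hence the oriented diameter is at least $(d^2+2d+\frac12)(\gamma-1)$. If parallel edges were allowed, we could also mark $x_{d+1}$ and reach the coefficient $(d+1)^2$. For simple graphs the loss of $\frac12$ is unavoidable, in agreement with the value $\frac72$ for $d=1$.

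Our main result solves Problem~\ref{prob}.

\begin{theorem}\label{thm:dom}
For every $d\ge1$ there is a constant $C_d$ such that every bridgeless graph $G$ satisfies
\[
\odiam(G)\le\Bigl(d^2+2d+\frac12\Bigr)\gamma_d(G)+C_d .
\]
\end{theorem}

The method also gives the oriented counterparts of two classical diameter bounds. A $\kappa$-connected graph of order $n$ has diameter at most $(n-2)/\kappa+1$~\cite{Wat67}. A connected triangle-free graph of minimum degree $\delta$ has diameter at most $2n/\delta+O(1)$~\cite{EPPT89}. For the oriented diameter, the best general bound we know in either setting is $3n/(\delta+1)+10^{17}$, due to Ai, Chen and Feng~\cite{ACF26}. See~\cite{Liu26} for planar triangulations and~\cite{Coc24} for graphs of given girth.

\begin{theorem}\label{thm:conn}
For fixed $\kappa\ge2$, the maximum oriented diameter of a $\kappa$-connected graph of order $n$ is $n/(\kappa-1)+o(n)$.
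\end{theorem}

\begin{theorem}\label{thm:tri}
For fixed $\delta\ge2$, the maximum oriented diameter of a bridgeless triangle-free graph of order $n$ and minimum degree at least $\delta$ is $2n/\delta+o(n)$.
\end{theorem}

Thus an orientation costs exactly one unit of connectivity, while the coefficient for triangle-free graphs is unchanged. In these two theorems we do not obtain a bounded error term. The constant $C_d$ given by our proof is very large.

The proof of Theorem~\ref{thm:dom} builds on the following idea of Ai, Chen and Feng~\cite{ACF26}. Take two edge-disjoint paths of minimum total length between contracted sets, and label all vertices by a potential of the corresponding minimum-cost flow. The labels limit how much of the two paths a neighbourhood can contain. The long strips on which this count is tight are removed beforehand, and the resulting strict gain pays for all error terms. We show that a ball of radius $d$ contains at most $2(d+1)^2$ vertices of the two paths, counted with multiplicity, and that simplicity saves one more per ball. Near-equality forces long runs of cut vertices, which we contract. (Contraction is also the basis of~\cite{WC25}.)

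Two further ingredients are needed. First, we replace the growing core of~\cite{ACF26} by a decomposition that makes no use of degrees. It shows that a bridgeless graph with $m$ edges consists of short two-ended corridors and a remainder of oriented diameter $o(m)$. Second, connectivity is not a local condition, so it cannot be exploited one corridor at a time. For Theorem~\ref{thm:conn} we orient the edges between the pieces with a theorem of Nash-Williams.

Section~\ref{sec:labels} introduces labels and corridors. Section~\ref{sec:strips} contracts long strips, and Section~\ref{sec:count} counts vertices in balls. Section~\ref{sec:decomp}, which is independent of these two sections, gives the decomposition. The three theorems are proved in Section~\ref{sec:proofs}.

\section{Labelled pairs of paths}\label{sec:labels}

The \emph{ball} $N^d[y]$ is the set of vertices within distance $d$ of $y$. An edge \emph{leaves} a set if exactly one of its ends lies in that set. The \emph{$2$-edge-connected components} of a graph are the components that remain when all bridges are deleted. A bridgeless multigraph with at least two vertices has at least as many edges as vertices.

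The two lemmas of this section are essentially Corollary~8.1 and Lemma~2.2 of~\cite{ACF26}.

\begin{lemma}\label{lem:radius}
Let $F$ be a subgraph of a bridgeless graph $G$, with a strong orientation of diameter at most $\Delta$. If every vertex is within distance $R$ of $F$, then the orientation extends to a strong orientation of $G$ of diameter at most $\Delta+2(R+1)(R+2)$.
\end{lemma}

\begin{proof}
Chv\'atal and Thomassen~\cite{CT78} proved that a bridgeless graph whose vertices all lie within distance $r$ of a vertex $o$ has an orientation in which all distances to and from $o$ are at most $r^2+r$. Contract $V(F)$ to $o$, subdivide each edge at $o$, and apply this with $r=R+1$. Each subdividing vertex has one entering and one leaving arc, so it can be suppressed. Any two vertices are then joined by a route to $F$, a route inside $F$, and a route from $F$.
\end{proof}

\begin{lemma}\label{lem:labels}
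Let $P,Q$ be edge-disjoint $o$--$o'$ paths of minimum total length in a multigraph $\Gamma$. There is a map $\lambda\colon V(\Gamma)\to\{0,\dots,\Lambda\}$ such that
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\lambda$ increases strictly along each of $P$ and $Q$, from $0$ to $\Lambda$;
\item $\lambda$ changes by at most one along every edge outside $P\cup Q$;
\item $\lambda$ takes every value on $P\cup Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace each edge by two opposite arcs of unit cost and capacity. After cancelling opposite arcs and directed cycles, an integral flow of value two gives two edge-disjoint paths. So $P$ and $Q$ form a flow of minimum cost. The optimality conditions~\cite[Chapter~9]{AMO93} give an integer potential $\pi$ that increases by at least one along each arc of the flow and changes by at most one along every other edge. Let $t_0<\dots<t_\Lambda$ be its values on $P\cup Q$. Let $\lambda(z)$ be the largest $i$ with $t_i\le\pi(z)$, or $0$ if there is none.
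\end{proof}

We call $\lambda(z)$ the \emph{label} of $z$. A vertex on both paths is \emph{common} and has two \emph{occurrences}. A vertex on just one path is \emph{private} and has one occurrence. An edge whose labels differ by at least two is a \emph{jump}, and it \emph{skips} the labels strictly between them. Every jump lies on $P$ or $Q$. By (iii), no label is skipped twice. A skipped label carries one occurrence, and every other label carries two.

A \emph{corridor} in a graph $G$ is a connected induced subgraph $C$ whose vertices are partitioned into nonempty sets $K,A,K'$ as follows. The \emph{ends} $K,K'$ induce bridgeless graphs, no edge joins $K$ to $K'$, and all neighbours of $A$ in $G$ lie in $C$. Let $\Gamma_C$ be obtained from $C$ by contracting $K$ to $o$ and $K'$ to $o'$.

The corridor is \emph{two-way} if $\Gamma_C$ has two edge-disjoint $o$--$o'$ paths, and then $\len(C)$ is half of their minimum total length. Otherwise it is \emph{one-way}, and $\len(C)$ is the distance from $o$ to $o'$. The \emph{width} of $C$ is the least number of vertices of $A$ that separate $o$ from $o'$ in $\Gamma_C$.

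\section{Contracting long strips}\label{sec:strips}

In this section and the next, $d$ is fixed and
\[
c=d^2+2d+\tfrac12,\qquad J=4(2c+1)+4 .
\]
A pair $(G,Y)$ is \emph{admissible} if $G$ is bridgeless and $Y\subseteq V(G)$ is $d$-dominating in $G$. The vertices of $Y$ are the \emph{centres}.

A \emph{strip of length $J$} consists of distinct vertices $g_0,\dots,g_J$, disjoint sets $I_1,\dots,I_J$ avoiding them, and numbers $\tau_0,\dots,\tau_J\in\{0,1\}$. The graphs $H_i=G[I_i\cup\{g_{i-1},g_i\}]$ are required to satisfy the following conditions.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item All neighbours of $I_i$ lie in $H_i$, and for $0<i<J$ all neighbours of $g_i$ lie in $H_i\cup H_{i+1}$. The vertices $g_{i-1},g_i$ are not adjacent.
\item $I_i$ contains a centre $y_i$ whose ball is disjoint from the balls of all other centres. This ball consists of $I_i$, together with $g_i$ if $\tau_i=1$ and with $g_{i-1}$ if $\tau_{i-1}=0$.
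\item $H_i$ contains two edge-disjoint $g_{i-1}$--$g_i$ paths of total length at most $2c+\tau_{i-1}-\tau_i$.
\end{enumerate}
Reading a strip backwards and replacing each $\tau_i$ by $1-\tau_i$ gives a strip again.

\begin{lemma}\label{lem:kernel}
For every admissible pair $(G,Y)$ there is an admissible pair $(G_0,Y_0)$ with no strip of length $J$ such that $|E(G_0)|\le(2d+2)^2|Y_0|$ and
\[
\odiam(G)\le\odiam(G_0)+c\,(|Y|-|Y_0|)+O_d(1).
\]
\end{lemma}

Call an admissible pair $(G,Y)$ \emph{minimal} if $(F,Y)$ is not admissible for any proper subgraph $F$ of $G$. The next argument follows~\cite[Lemma~6.1]{ACF26}.

\begin{lemma}\label{lem:sparse}
Every minimal pair $(G,Y)$ satisfies $|E(G)|\le(2d+2)^2|Y|$.
\end{lemma}

\begin{proof}
Take a breadth-first forest rooted at $Y$, and extend it by $|Y|-1$ edges to a spanning tree $T^+$. Let $T$ be the subtree formed by $Y$, these edges, and the forest paths from their ends to $Y$. Then $|E(T)|\le(2d+1)|Y|$. For each edge of $T$, add to $T$ a fundamental cycle of $T^+$ through that edge. Each such cycle has at most $2d+1$ edges outside $T$. The resulting graph is bridgeless, and it contains the forest path from each of its vertices to $Y$. By minimality it equals $G$.
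\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
By Lemma~\ref{lem:radius} we may pass to a minimal pair, at a cost of $2(d+1)(d+2)$. We contract parts of strips until no strip of length $J$ remains. To keep the additive errors from accumulating, we follow a class of special vertices. Call $z$ a \emph{junction} if there are centres $y,y'$ such that $z\in N^d[y]$ and $z$ has two neighbours in $N^d[y']\setminus N^d[y]$.

\emph{Orienting a strip.} Suppose that the minimal pair $(G,Y)$ has a strip of length $J$. Each $H_i$ is bridgeless: a bridge cannot separate $g_{i-1}$ from $g_i$ by (S3), and any other bridge would be a bridge of $G$. Direct one of the two paths in (S3) forwards and the other backwards. Every vertex of $H_i$ is within distance $2d$ of these paths. So Lemma~\ref{lem:radius} extends this to a strong orientation of $H_i$ of diameter at most
\[
b=2c+1+2(2d+1)(2d+2).
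\]

Let $\sigma_i$ be the total forward length minus the total backward length in $H_1,\dots,H_i$. By choosing the directions greedily we keep $|\sigma_i|\le2c+1$. By the choice of $J$, there are $1\le\alpha<\beta\le J-1$ with $(\sigma_\alpha,\tau_\alpha)=(\sigma_\beta,\tau_\beta)$. By symmetry we may assume $\tau_\alpha=\tau_\beta=1$. Put $X=H_{\alpha+1}\cup\dots\cup H_\beta$. Its forward and backward lengths are equal, and by (S3) their sum is at most $2c(\beta-\alpha)$. Therefore
\begin{equation}\label{eq:through}
\dist(g_i,g_j)\le c(\beta-\alpha)\qquad(\alpha\le i,j\le\beta)
\end{equation}
in the orientation of $X$.

\emph{Contraction.} Contract $X$ to a vertex $h$, obtaining $G'$, and put $Y'=Y\setminus\{y_{\alpha+1},\dots,y_\beta\}$. By (S1), $G'$ is simple, and it is bridgeless. The balls of the deleted centres cover exactly $V(X)\setminus\{g_\alpha\}$. The vertex $g_\alpha$ has distance exactly $d$ from $y_\alpha$, because its neighbours in $I_{\alpha+1}$ lie outside $N^d[y_\alpha]$. Hence the balls of the centres in $Y'$ are unchanged, except that $g_\alpha$ is renamed $h$. In particular, $(G',Y')$ is admissible.

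It is also minimal. Suppose that $(F',Y')$ is admissible for a proper subgraph $F'$ of $G'$. If $h\notin F'$, then $F'$ contains $g_{\alpha-1}$, since it connects $y_\alpha$ to $y_{\beta+1}$. In that case $F'\cup H_\alpha$ is again admissible, and it has no edge from $h$ to $I_{\beta+1}$. So we may assume that $h\in F'$. Expanding $h$ to $X$ then gives a proper admissible subgraph of $G$, a contradiction.

We need three facts about junctions.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item The vertex $h$ is a junction of $G'$. Indeed, it lies in $N^d[y_\alpha]$ and has two neighbours in $I_{\beta+1}$.
\item A junction $z$ of $G$ outside $X$ is a junction of $G'$. Indeed, $z$ has at most one neighbour in $X$, so both centres in the definition belong to $Y'$.
\item No $z\in I_i$ with $\alpha<i\le\beta$ is a junction of $G$. Indeed, $z$ lies only in the ball of $y_i$. Its neighbours outside this ball are among $g_{i-1}$ and $g_i$, and these would lie only in the balls of $y_{i-1}$ and $y_{i+1}$, respectively.
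\end{enumerate}

\emph{Expansion.} Repeated contraction ends with a minimal pair $(G_0,Y_0)$ that has no strip of length $J$, and Lemma~\ref{lem:sparse} bounds its size. We claim that each pair $(G,Y)$ in the sequence has a strong orientation and a set $M$ containing all junctions, such that
\[
\dist(u,v)\le\odiam(G_0)+c(|Y|-|Y_0|)\qquad(u,v\in M)
\]
and every vertex has directed paths of length at most $b$ to and from $M$. For $G_0$ take $M=V(G_0)$.

Given such an orientation and a set $M'$ for $G'$, orient $X$ as above. By (a) we have $h\in M'$. Put $M=(M'\setminus\{h\})\cup\{g_\alpha,\dots,g_\beta\}$. By (b) and (c), $M$ contains all junctions of $G$. A shortest directed path of $G'$ visits $h$ at most once, and only $g_\alpha,g_\beta$ have neighbours outside $X$. So \eqref{eq:through} gives the distance bound. Vertices of $X$ reach $M$, and are reached from it, inside their own $H_i$. The other vertices use their shortest routes to and from $M'$, which do not have $h$ as an inner vertex. This proves the claim, and the lemma follows with a further additive term $2b$.
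\end{proof}

\section{Strict counting in balls}\label{sec:count}

\begin{lemma}\label{lem:strict}
Let $(G,Y)$ be an admissible pair with no strip of length $J$. Then every corridor $C$, with parts $K,A,K'$, satisfies
\[
\len(C)\le\Bigl(c-\frac1{2J+2}\Bigr)\bigl(|Y\cap A|+2\bigr).
\]
\end{lemma}

\begin{proof}
We work in $\Gamma=\Gamma_C$ and take as its centres the $N=|Y\cap A|+2$ vertices of $(Y\cap A)\cup\{o,o'\}$. Their balls cover $\Gamma$. A ball contains at most $2d+1\le c-\frac12$ vertices of a shortest path, which settles the one-way case. Otherwise, take paths $P,Q$ of total length $\mu=2\len(C)$ and their labels from Lemma~\ref{lem:labels}. There are $\mu+2$ occurrences.

\emph{Growth of one ball.} Form a graph on the labels by joining consecutive labels, and also the two end labels of each jump. For a centre $y$, let $R_j$ be the set of labels within distance $j$ of $\lambda(y)$ in this graph. All vertices of $N^d[y]$ have labels in $R_d$. A \emph{hole} of $R_j$ is a maximal interval of labels that lies between $\min R_j$ and $\max R_j$ and avoids $R_j$. We show by induction that $R_j$ has at most $2j$ holes, and that each hole is skipped by a jump with both end labels in $R_j$.

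Consider the step from $R_j$ to $R_{j+1}$. Suppose that a label $t$ in a hole, skipped by the jump $e$, is an end label of another jump. That jump skips $t-1$ or $t+1$. Since no label is skipped twice, this neighbour of $t$ is an end label of $e$ and lies in $R_j$. Hence a hole can lose only its first and last labels, each of which carries one occurrence.

Now put $t=\max R_j$. The only possible new labels above $t$ are $t+1$ and the upper end label of the unique jump that skips $t+1$. If the latter is added, then $t+1$ carries one occurrence, and at most one new hole of the required kind appears. So at most three occurrences are added above $t$. The same holds below $\min R_j$. This completes the induction.

It also shows that the step adds at most $4j+6$ occurrences. Thus $R_d$ carries at most
\[
2+\sum_{j=0}^{d-1}(4j+6)=2(d+1)^2=2c+1
\]
occurrences.

\emph{Charging.} Say that the label $\max R_d$ is \emph{reached by a leap} if $\max R_d\ge\max R_{d-1}+2$. In that case, the only vertex with this label that can lie in $N^d[y]$ is the upper end of the jump involved. If this vertex is common, we call it a \emph{peak} of $y$. We make the same definitions for $\min R_d$.

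Charge to $y$ all occurrences with labels in $R_d$, except that at a label reached by a leap we charge only the occurrences of the end of the jump. Every occurrence in $N^d[y]$ is charged to $y$. In the last step, a side contributes three charged occurrences only if it has a peak. Hence $y$ is charged at most
\begin{equation}\label{eq:charge}
2c-1+p(y)-\theta(y)
\end{equation}
occurrences, where $p(y)$ is its number of peaks, and $\theta(y)$ is $1$ if $\lambda(y)$ is skipped and $0$ otherwise.

The \emph{range} of $y$ is the interval $[\min R_d,\max R_d]$. The label of a peak is not skipped, so it lies in no hole. If it lies in the ranges of $h\ge2$ centres, then both occurrences of the peak are charged to all of them. The overcount $2(h-1)\ge h$ then cancels the contribution of this vertex to $\sum_yp(y)$. A peak whose label lies in the range of only one centre is called a \emph{gate}, and this centre is its \emph{owner}. If there are $u$ gates, then
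\begin{equation}\label{eq:gates}
\mu+2\le(2c-1)N+u-\sum_y\theta(y).
\end{equation}

\emph{Gaps.} Every vertex lies in some ball. Therefore a gate is the only vertex of $\Gamma$ with its label, and it lies in the ball of its owner and in no other. A gate is not a centre, so it belongs to $A$. No edge skips its label.

Let $g,g'$ be consecutive gates, with labels $t<t'$. Then $t'\ge t+2$, since otherwise $P$ and $Q$ would use parallel edges between two vertices of $A$. The \emph{gap} between $g$ and $g'$ is the nonempty set of vertices with labels strictly between $t$ and $t'$. The label of a gate can only be an end of a range. So the balls that meet the gap are those of the centres in the gap, and the ranges of these centres lie in $[t,t']$. In particular, each gap contains a centre. Call a gap \emph{exact} if it contains just one centre $y$, and $\theta(y)=0$.

We claim that $J$ consecutive exact gaps $I_1,\dots,I_J$, with gates $g_0,\dots,g_J$, would form a strip of $(G,Y)$. Put $\tau_i=1$ if the label of $g_i$ is the upper end of the range of its owner, and $\tau_i=0$ otherwise. An edge $g_{i-1}g_i$ would skip the label of the centre $y_i\in I_i$, so (S1) holds. Condition (S2) holds in $\Gamma$. It then holds in $G$, because the ball of $y_i$ avoids $o$ and $o'$, and every path of $G$ that enters $A$ passes through $K\cup K'$.

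For (S3), note that the peaks of $y_i$ are exactly the gates that it owns, so $p=p(y_i)=\tau_i+1-\tau_{i-1}$. By \eqref{eq:charge}, the set $I_i\cup\{g_{i-1},g_i\}$ carries at most $2c-1+p+2(2-p)$ occurrences. The two subpaths between $g_{i-1}$ and $g_i$ thus have total length at most $2c+1-p=2c+\tau_{i-1}-\tau_i$. This proves the claim.

Let $v$ be the number of gaps that are not exact. By the claim, $u\le J(v+1)$. Counting centres gap by gap gives $N+\sum_y\theta(y)\ge u-1+v$. Put $x=2cN-\mu$. Then \eqref{eq:gates} yields both $x\ge v+1$ and $x\ge N-u$. Hence $N\le x+u\le(J+1)x$, which is the assertion.
\end{proof}

\section{Decomposition into corridors}\label{sec:decomp}

Let $\mathcal C$ be a family of vertex-disjoint corridors in a bridgeless graph $G$. The multigraph $G^*$ is obtained by contracting every end and replacing the middle part $A$ of every corridor by new edges between its two ends. We use two new edges for a two-way corridor and one for a one-way corridor. The new edges are \emph{links}, and the other edges are \emph{ordinary}. A cut of $G^*$ with at most one edge would give such a cut of $G$, so $G^*$ is bridgeless.

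An orientation of $G^*$ is \emph{proper} if the two links of each two-way corridor point in opposite directions. A link of $C$ has \emph{weight} $\len(C)$, and an ordinary edge has weight one.

\begin{proposition}\label{prop:decomp}
For every $\varepsilon>0$ there is $m_0$ with the following property. Let $G$ be a bridgeless $\kappa$-connected graph with $m\ge m_0$ edges, where $\kappa\ge1$. Then $G$ has a family $\mathcal C$ of at most $\varepsilon m/2$ vertex-disjoint corridors, each of width at least $\kappa/2$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\odiam(G^*)\le\varepsilon m$.
\item If $\kappa\ge3$, then $\sum_B(\odiam(B)+1)\le\varepsilon m$, where $B$ runs over the $2$-edge-connected components of the graph obtained from $G$ by deleting all corridors.
\item If $G^*$ has a proper orientation in which every ordered pair is joined by a directed path of weight at most $W$, then $\odiam(G)\le W+2\varepsilon m$.
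\end{enumerate}
\end{proposition}

We find the corridors inside sequences of connected sets. A \emph{$k$-string} is a sequence $S_1,\dots,S_q$ of disjoint nonempty sets, each inducing a connected subgraph, with the following properties. Consecutive sets are joined by at least one and at most $k$ edges, and no other two of the sets are adjacent. Edges leave the union only from $S_1$ and $S_q$, and at most $k$ do so from each. Consecutive members of a $k$-string again form a $k$-string.

\begin{lemma}\label{lem:string}
Let $k,s\ge1$ and $q\ge3$ be integers, and put $\rho=q^{6kq+1}$. Let $B$ be a bridgeless multigraph with $e$ edges, and let $Z\subseteq V(B)$. Suppose that
\[
\odiam(B)+1>7e/k+\rho s(|Z|+3).
\]
Then $B$ has a $k$-string $S_1,\dots,S_q$ that avoids $Z$, has at most $k\rho s$ vertices, and satisfies $\ell\le|S_t|\le12k\ell$ for all $t$ and some $\ell\ge s$.
\end{lemma}

\begin{proof}
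\emph{Small cuts.} By Seymour's theorem~\cite{Sey81}, $B$ has an orientation carrying a circulation with values in $\{1,\dots,5\}$. At least one sixth of the edges leaving any set then point outwards, so the orientation is strong. Let $\Delta$ be its diameter, and let $R$ be a shortest directed path of length $\Delta$, starting at a vertex $x$.

Consider the sets $\{v:\dist(x,v)\le t\}$ for $0\le t<\Delta$. No arc points out of two of them, so at most $6e/k$ of them are left by more than $k$ edges. Let $X_0\subset\dots\subset X_N$ be the others. The path $R$ visits all the \emph{layers} $X_i\setminus X_{i-1}$ in order. With $L=\rho s$, the hypothesis gives $N>e/k+L(|Z|+1)$. Since $|V(B)|\le e$, one of $\lfloor N/L\rfloor$ disjoint runs of $L$ consecutive layers avoids $Z$ and has at most $kL$ vertices.

\emph{A regular window.} A \emph{window} is a set $U=X_j\setminus X_i$. Its length is $j-i$, and its density is $|U|/(j-i)$. A \emph{chord} of $U$ is an edge from $X_i$ to the complement of $X_j$. A component of $B[U]$ is \emph{crossing} if it is adjacent both to $X_i$ and to the complement of $X_j$. Let $\psi(U)$ be the number of crossing components plus twice the number of chords. Each crossing component and each chord uses its own edge leaving $X_i$, so $\psi(U)\le2k$.

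Let $U'\subseteq U$ be another window. Every chord of $U$ is a chord of $U'$. Every crossing component of $U$ contains a crossing component of $U'$ or an end of a chord of $U'$. Therefore $\psi(U')\ge\psi(U)$. If equality holds, then no chord of $U'$ has an end in $U$, and each crossing component of $U$ contains exactly one crossing component of $U'$.

Let $\Phi(U)$ be the density of $U$ minus $\psi(U)$. Start with the run chosen above, for which $\Phi\le k$. Split the current window into $q$ \emph{children} of equal length. If $\Phi$ is smaller by more than $1/(2q)$ on some child, pass to that child and repeat. Since $\Phi>-2k$, this happens fewer than $6kq$ times. We end with a window $U$ of density at most $3k$, whose children $U_1,\dots,U_q$ have length $\ell\ge s$ and satisfy $\Phi(U_t)\ge\Phi(U)-1/(2q)$.

The mean density of the children is the density of $U$. Summing the last inequalities gives $\sum_t(\psi(U_t)-\psi(U))\le\frac12$, so $\psi(U_t)=\psi(U)$ for all $t$. The density of each child is then at least that of $U$ minus $1/(2q)$, and consequently at most that of $U$ plus $\frac12$. Hence $|U_t|\le4k\ell$.

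\emph{The string.} Let $D$ be the crossing component of $U$ that contains $R\cap U$, and let $D_t$ be the unique crossing component of $U_t$ inside $D$. Then $D_t$ contains $R\cap U_t$, so $|D_t|\ge\ell$ and consecutive $D_t$ are adjacent. Number the cuts that bound the children by $0,\dots,q$. No edge with an end in $U$ belongs to two of these cuts, since it would be a chord of a child.

Each component of a child that lies in $D$ and is not one of the $D_t$ touches exactly one of these cuts. Let $G_t$ be the subgraph induced by all those that touch cut $t$. Inside $D$, the graph $G_t$ has neighbours only in $D_t$ and $D_{t+1}$, where $D_0=D_{q+1}=\emptyset$. Add each component of $G_t$ to one of these two sets to which it is adjacent. This partitions $D$ into connected sets $S_t\supseteq D_t$, each contained in at most three children. An edge between two of these sets lies in some cut $t$, and then it joins $S_t$ to $S_{t+1}$. An edge leaving $D$ lies in cut $0$ or cut $q$, and it leaves from $S_1$ or $S_q$, respectively. So $S_1,\dots,S_q$ is the required string.
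\end{proof}

\begin{lemma}\label{lem:corridor}
Let $r\ge7$, and let $S_1,\dots,S_{2r+1}$ be a $k$-string in a bridgeless $\kappa$-connected graph $G$. Then the string contains a corridor of width at least $\kappa/2$ which is left by at most $4k$ edges. Its ends are contained in the union of six of the sets $S_t$, and its middle part contains $r-6$ of these sets.
\end{lemma}

\begin{proof}
We first build a corridor in $S_1,\dots,S_r$. Let $H=G[S_1\cup S_2\cup S_3]$. At most $2k$ edges leave $H$, all from $S_1\cup S_3$. Since $G$ is bridgeless, each side of a bridge of $H$ contains an end of one of these edges.

If some bridge $f$ of $H$ has an end in $S_2$, then $f$ separates $S_1$ from $S_3$ in $H$. In this case let $K$ consist of the end of $f$ on the side of $S_3$. Otherwise, let $K$ be the $2$-edge-connected component of $H$ that contains $S_2$. At most $2k$ edges leave this component, because each of them either leaves $H$ or is a bridge of $H$ behind which some edge leaves $H$. In both cases $K$ meets every $S_1$--$S_3$ path in $H$. Define $K'$ symmetrically in $S_{r-2}\cup S_{r-1}\cup S_r$.

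Let $A$ be the union of the components of $G-K-K'$ that are contained in $S_2\cup\dots\cup S_{r-1}$. Then $A\supseteq S_4\cup\dots\cup S_{r-3}$, and $K,A,K'$ form a corridor. In the first case, $f$ is the only edge that leaves the corridor from $K$. So at most $4k$ edges leave the corridor in all cases. Moreover, every $S_1$--$S_r$ path in $G[S_1\cup\dots\cup S_r]$ contains a $K$--$K'$ path through $A$.

Build a second corridor in $S_{r+2},\dots,S_{2r+1}$. A path of $G$ from $S_{r+1}$ to $S_1$ must traverse one of the two corridors before it first reaches $S_1\cup S_{2r+1}$. Hence minimum separating sets of the two corridors together separate $S_{r+1}$ from $S_1$. The two widths therefore sum to at least $\kappa$, and we take the wider corridor.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decomp}]
Put $k=\lceil14/\varepsilon\rceil$, $r=\lceil72k/\varepsilon\rceil+6$, $q=2r+1$ and $\rho=q^{6kq+1}$. Call a corridor \emph{good} if it has at most $m^{1/3}$ vertices, has width at least $\kappa/2$, is left by at most $4k$ edges, and satisfies $|K|+|K'|\le\varepsilon|A|$.

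Choose disjoint good corridors one after another, always of largest possible order. Let $a_1\ge a_2\ge\cdots$ be their orders, with $a_i=0$ once none is left. We have $\sum_i a_i\le m$, and the sum of $1/i$ over $m^{3/4}\le i\le m^{4/5}$ is asymptotic to $(\ln m)/20$. So for large $m$ some $i$ in this range has $ia_i\le21m/\ln m$. Put $s=a_i+1$. Then
\[
is\le22m/\ln m\qquad\text{and}\qquad k\rho s\le k\rho(m^{1/4}+1)\le m^{1/3}.
\]
Let $\mathcal C$ consist of the first $i-1$ corridors, or of all of them if there are fewer. Their ends contain at most $\varepsilon m$ vertices in total, so $|\mathcal C|\le\varepsilon m/2$.

No $k$-string of $G$ with the size properties in Lemma~\ref{lem:string} avoids all corridors of $\mathcal C$. Otherwise Lemma~\ref{lem:corridor} would give a corridor inside it with $|K|+|K'|\le72k\ell\le\varepsilon(r-6)\ell\le\varepsilon|A|$. This corridor would be good and have more than $a_i$ vertices, contrary to the greedy choice.

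For (i), apply Lemma~\ref{lem:string} to $G^*$, with $Z$ the set of contracted ends. A string of $G^*$ avoiding $Z$ is a string of $G$. Therefore $\odiam(G^*)\le7m/k+\rho s(2i+3)$, which is at most $\varepsilon m$ for large $m$.

For (ii), let $\beta$ be the number of components $B$. Fewer than $\beta$ edges join different components, and at most $4ki$ edges join them to corridors. Every nonempty proper subset of $V(G)$ is left by at least three edges. So either $\beta\le1$ or $3\beta\le2\beta+4ki$, and in both cases $\beta\le4ki$. In each $B$, let $Z$ be the set of vertices with a neighbour outside $B$. These sets have at most $12ki$ vertices in total, and a string of $B$ avoiding $Z$ is a string of $G$. Lemma~\ref{lem:string} now gives
\[
\sum_B(\odiam(B)+1)\le7m/k+24k\rho\,is\le\varepsilon m
\]
for large $m$.

For (iii), fix a directed path of weight at most $W$ for each ordered pair in $G^*$. Keep the directions of the ordinary edges, and orient each end strongly. In each one-way corridor, direct a shortest $o$--$o'$ path like the link. In each two-way corridor, direct two edge-disjoint paths of minimum total length oppositely, deciding by an independent fair coin which of them goes forwards.

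A fixed path of $G^*$ uses each corridor $C$ at most once. The length of its passage through $C$ has mean $\len(C)$ and lies between $0$ and $|V(C)|$. Since $\sum_C|V(C)|^2\le m^{4/3}$, Hoeffding's inequality~\cite{Hoe63} shows that the total exceeds its mean by $m^{3/4}$ with probability at most $\exp(-2m^{1/6})$. There are at most $m^2$ pairs, so for some outcome this happens for none of them.

Each end is crossed at most once, and all ends together cost at most $\varepsilon m$. Starting or finishing inside a corridor costs at most $2m^{1/3}$ more. The subgraph oriented so far is thus strong, with diameter at most $W+\varepsilon m+m^{3/4}+2m^{1/3}$. Every vertex of $G$ is within distance $m^{1/3}$ of it, so Lemma~\ref{lem:radius} completes the orientation at a cost of $O(m^{2/3})$.
\end{proof}

\begin{corollary}\label{cor:sum}
The family in Proposition~\ref{prop:decomp} satisfies
\[
\odiam(G)\le\sum_{C\in\mathcal C}\len(C)+3\varepsilon m.
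\]
\end{corollary}

\begin{proof}
Take the orientation from (i). Making it proper does not increase any distance. A shortest directed path then has at most $\varepsilon m$ arcs and uses each corridor at most once. Now apply (iii).
\end{proof}

\section{Completion of the proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Let $Y$ be a smallest $d$-dominating set, and take $(G_0,Y_0)$ from Lemma~\ref{lem:kernel}. Put $m=|E(G_0)|\le(2d+2)^2|Y_0|$ and $\eta=1/(2J+2)$. Choose $\varepsilon>0$ with $(c+3)(2d+2)^2\varepsilon\le\eta$. If $m\ge m_0$, then Corollary~\ref{cor:sum} and Lemma~\ref{lem:strict} give
\[
\odiam(G_0)\le(c-\eta)\bigl(|Y_0|+2|\mathcal C|\bigr)+3\varepsilon m
\le(c-\eta)|Y_0|+(c+3)\varepsilon m\le c|Y_0|.
\]
If $m<m_0$, then $\odiam(G_0)<m_0$. Since $m_0$ depends only on $d$, Lemma~\ref{lem:kernel} gives $\odiam(G)\le c|Y|+O_d(1)$ in both cases.
\end{proof}

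For Theorem~\ref{thm:conn} we need a known consequence of the pairing theorem of Nash-Williams~\cite{NW60}.

\begin{lemma}\label{lem:nw}
In a $2h$-edge-connected multigraph, let some disjoint pairs of parallel edges be directed oppositely. Then the other edges can be directed so that at least $h$ arcs point out of every nonempty proper vertex set.
\end{lemma}

\begin{proof}
Let $e(X)$ be the number of edges leaving $X$. The pairing theorem gives a set of new edges that pairs up the vertices of odd degree, such that the number $e'(X)$ of new edges leaving any nonempty proper set $X$ is at most $e(X)-2h$. After the new edges are added, the undirected edges form a multigraph with even degrees. Orient it with equal in-degree and out-degree at each vertex. At least $(e(X)+e'(X))/2-e'(X)\ge h$ original arcs then point out of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
For the lower bound, arrange $t=\lfloor(n-2)/(\kappa-1)\rfloor$ cliques in a row, each of order at least $\kappa-1$ and with $n-2$ vertices in total. Join consecutive cliques completely. Add a vertex $x$ joined to the first clique, a vertex $y$ joined to the last clique, and the edge $xy$. Deleting at most $\kappa-1$ vertices either leaves a vertex in every clique, or removes one clique and nothing else. So the graph is $\kappa$-connected. Whichever way $xy$ is directed, the way back has length at least $t+1$.

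The upper bound is trivial for $\kappa=2$, so let $\kappa\ge3$. By passing to a $\kappa$-connected spanning subgraph~\cite{NI92}, we may assume that $n\le m\le\kappa n$. Fix $\varepsilon>0$ and apply Proposition~\ref{prop:decomp}. Write $w_C$ for the width of $C$ and $A_C$ for its middle part. By Menger's theorem, $\Gamma_C$ has $w_C\ge2$ internally disjoint $o$--$o'$ paths. Their total length is at most $|A_C|+w_C$. Taking the two shortest, we see that $C$ is two-way and
\begin{equation}\label{eq:menger}
\len(C)\le|A_C|/w_C+1 .
\end{equation}

Contract each component $B$ from Proposition~\ref{prop:decomp}(ii) in $G^*$. Call $C$ \emph{wide} if $w_C\ge\kappa-1$, and give each wide corridor a second pair of links. Let $\mathcal M$ be the resulting multigraph. It is $2$-edge-connected and has at most $2\varepsilon m$ vertices, of which at most $\varepsilon m$ are contracted ends.

If $\kappa\ge4$, then $\mathcal M$ is $4$-edge-connected. Indeed, a cut crossed by a wide corridor or by two corridors contains four links. A cut crossed by no corridor gives an edge cut of $G$, and so has at least $\kappa$ edges. Suppose finally that just one corridor $C$ crosses the cut, and that $w_C\le\kappa-2$. Deleting a minimum separating set of $C$ leaves a $2$-connected graph, in which the ordinary edges of our cut form an edge cut. So there are at least two of them, in addition to the two links.

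Direct each pair of links oppositely. Apply Lemma~\ref{lem:nw} with $h=2$ if $\kappa\ge4$, and with $h=1$ if $\kappa=3$; in the latter case all corridors are wide. Let $X$ be a nonempty proper vertex set out of which no ordinary arc points. Then the cut at $X$ is crossed by a wide corridor or by two corridors. In either case, the corridors that cross it have total width at least $\kappa-1$.

Give the links of $C$ the length $|A_C|/w_C$ and the ordinary arcs the length zero. Let $f$ be the resulting directed distance from any fixed vertex of $\mathcal M$. For $0\le t<\max f$, no ordinary arc points out of $\{f\le t\}$. A corridor $C$ crosses this cut only for $t$ in an interval of length at most $|A_C|/w_C$. Integrating over $t$, we obtain
\[
(\kappa-1)\max f\le\sum_{C\in\mathcal C}w_C\cdot\frac{|A_C|}{w_C}\le n .
\]

Now orient each component $B$ optimally, and lift shortest paths from $\mathcal M$ to $G^*$. By \eqref{eq:menger}, the weight of each arc exceeds its length by at most one. So each contracted end on the path adds at most one, and each component $B$ adds at most $\odiam(B)+1$. Every ordered pair of $G^*$ is therefore joined by a path of weight at most $n/(\kappa-1)+2\varepsilon m$. Proposition~\ref{prop:decomp}(iii) gives $\odiam(G)\le n/(\kappa-1)+4\varepsilon\kappa n$ for all large $n$.
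\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
For the lower bound, put $t=\lfloor n/(2\delta)\rfloor$. Arrange $4t$ independent sets in a cycle, with orders $1,\delta-1,\delta-1,1$ repeated $t$ times, and add any surplus vertices to the second set. Join consecutive sets completely. Consider the $t$ edges that join one repetition to the next. Any two of them form a cut, so in a strong orientation they all point the same way around the cycle. The oriented diameter is therefore at least $4t-1$.

For the upper bound, keep a spanning tree, one edge completing a cycle through each tree edge, and $\delta$ edges at each vertex. We may thus assume that $m\le(\delta+2)n$. By Corollary~\ref{cor:sum}, it suffices to show that every corridor satisfies
\[
\len(C)\le2|A|/\delta+4 .
\]
In a one-way corridor, consider the vertices of a shortest $o$--$o'$ path at distance at least two from both $o$ and $o'$. There are at least $\len(C)-3$ of them, and all their neighbours lie in $A$. Each vertex of $A$ is adjacent to at most two of them, and the bound follows.

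In a two-way corridor, take $P,Q$ and their labels from Lemma~\ref{lem:labels}. Suppose that $A$ contains $p$ private and $u$ common vertices. Then $2\len(C)=p+2u+2$, and $P\cup Q$ is a chain of $u+1$ cycles. Call an edge outside $P\cup Q$ \emph{unused}. By the labels and the absence of triangles, a vertex of $A$ has at most two unused edges to $V(P)\cap A$, and at most two to $V(Q)\cap A$. An unused edge between two vertices of $P\cup Q$ in $A$ joins private vertices on opposite branches of one cycle; we call it a \emph{rung}.

We claim that a cycle with $p'$ private vertices that avoids $o$ and $o'$ has at most $p'-2$ rungs. If one branch has no private vertex, then there is no rung and $p'\ge2$. Otherwise, the first private vertices of the two branches are not adjacent, which proves the claim when one branch has a single private vertex. Suppose that both branches have at least two. If the two first private vertices have equal labels, then each meets at most one rung. If not, the one with the smaller label meets none. So together they meet at most two rungs, and the same holds for the two last private vertices. Every other private vertex meets at most two rungs, and the claim follows. The first and last cycles have at most as many rungs as private vertices. Hence there are at most $p-2u+2$ rungs in all.

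Now count the pairs formed by an occurrence in $A$ and an unused edge from it to $A$. At most four occurrences have unused edges to $o$ or $o'$, so
\[
(\delta-2)p+2(\delta-4)u-4\delta\le4(|A|-p-u)+2(p-2u+2).
\]
This simplifies to $\delta(p+2u)\le4|A|+4\delta+4$, and therefore $\len(C)\le2|A|/\delta+4$.
\end{proof}

\end{document}
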